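\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bq}{\mathbf q}
\newcommand{\bz}{\mathbf z}
\newcommand{\bF}{\mathbf F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}

\title{On global classical solutions and vacuum formation for the radially
symmetric compressible Navier--Stokes equations with superlinear BD viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
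We consider the compressible Navier--Stokes equations in a ball of
$\mathbb R^N$, $N=2,3$, with pressure $\rho^\gamma$ and viscosities
$\mu=\rho^\alpha$, $\lambda=(\alpha-1)\rho^\alpha$. Huang, Meng and Zhang obtained
global classical solutions with large radial data for exponents $\alpha\le1$.
We treat every $\alpha>1$, for all $\gamma\ge\alpha$ in two dimensions and all
$\alpha\le\gamma\le6\alpha-3$ in three dimensions. Smooth positive data of any
size generate a global classical solution provided that
$\partial_r\rho_0\ge0$ at the boundary. The density stays between two positive
constants for all time, and the solution tends to equilibrium exponentially.
The earlier results for $\alpha>1$ are three-dimensional, require
$\gamma\ge2\alpha-1$, and give bounds that depend on time. We also decide when
smoothness can be relaxed to the usual $H^3$ regularity: this is possible if and
only if $N=2$ or $\alpha\le5/3$. For $N=3$ and $\alpha>5/3$ we find the critical
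H\"older exponent of the initial density gradient at the center, and we construct
$H^3$ data for which a vacuum forms there in finite time.
\end{abstract}

\section{Introduction}

Let $\Omega=B_R\subset\mathbb R^N$, $N=2,3$. The isentropic flow of a viscous gas
in $\Omega$ is described by
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho\bu)=0,\\
(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla\rho^\gamma
=\dv(\mu(\rho)\mathbb D\bu)+\nabla(\lambda(\rho)\dv\bu),\\
(\rho,\bu)|_{t=0}=(\rho_0,\bu_0),\qquad \bu|_{\partial\Omega}=0,
\end{cases}
\end{equation}
where $\gamma>1$ and $\mathbb D\bu=\frac12(\nabla\bu+\nabla\bu^T)$. We take
\[
\mu(\rho)=\rho^\alpha,\qquad \lambda(\rho)=(\alpha-1)\rho^\alpha .
\]
These coefficients satisfy the Bresch--Desjardins (BD) relation
$\lambda=\rho\mu'-\mu$. The physical condition $\mu+N\lambda\ge0$ allows every
$\alpha\ge\frac{N-1}{N}$.

The BD relation yields an estimate for the density gradient \cite{BD,BDL}. This
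estimate underlies the global weak solutions of Guo--Jiu--Xin \cite{GJX},
Li--Xin \cite{LX}, Vasseur--Yu \cite{VY} and Bresch--Vasseur--Yu \cite{BVY}.
To keep a solution classical one must also prevent the density from blowing up
or vanishing. In one dimension this was achieved for $\alpha>1$ by
Constantin--Drivas--Nguyen--Pasqualotto \cite{CDNP} under a sign condition on
the stress, and by Burtea--Haspot \cite{BH} for large data when
$\gamma\ge\alpha$.

For radial flows in a domain containing the origin, the first global strong
solutions with large data are due to Zhang \cite{Z}. Huang--Meng--Zhang
\cite{HMZ} then proved global existence for positive $H^3$ data when $N=2$,
$\frac12<\alpha<1$, $\gamma>1$; when $N=2$, $\alpha=1$, $\gamma\ge\frac32$; and
when $N=3$, $0.686<\alpha<1$, with an upper bound on $\gamma$. Further results
were obtained by Chen--Zhang--Zhu \cite{CZZ} and Lei \cite{Lei}. Huang--Meng
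\cite{HM} reached all $\frac{N-1}{N}<\alpha\le1$, with $\gamma>1$ for $N=2$ and
$1<\gamma\le6\alpha-3$ for $N=3$, and proved exponential decay. The endpoint
$\alpha=\frac{N-1}{N}$ and viscosities outside the BD class are covered in
\cite{Li2,Li3}. The latter paper also finds vacuum formation at the center for
some non-BD viscosities.

When $\alpha>1$, the kinematic viscosity $\rho^{\alpha-1}$ vanishes at vacuum, and
\cite{HMZ} provides only weak solutions. Huang--Li \cite{HL} obtained global
classical solutions in a three-dimensional ball for
\begin{equation}\label{HLrange}
1<\alpha<11.7,\qquad 2\alpha-1\le\gamma<3\alpha-1,
\end{equation}
assuming $\partial_r\rho_0(R)\ge0$. They showed by examples that a vacuum can form
on the boundary when this sign condition fails. Their lower bound for the
density holds for all $\gamma>\alpha>1$, conditionally on an upper bound. The
Cauchy problem in $\mathbb R^3$ with vacuum at infinity was solved in the range
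\eqref{HLrange} in \cite{HL2}, and by Fan--Huang--Lei \cite{FHL} for
\begin{equation}\label{FHLrange}
\alpha>2,\qquad 2\alpha-1\le\gamma\le6\alpha-3 .
\end{equation}
An extension to the ball in the range \eqref{FHLrange} is announced in
\cite{FHL}. In these works the bounds depend on the length of the time interval.

This article treats all $\alpha>1$ in both dimensions. It lowers the restriction
$\gamma\ge2\alpha-1$ to the one-dimensional restriction $\gamma\ge\alpha$, and it
gives bounds independent of time. It also exhibits a new obstruction: when
$N=3$ and $\alpha>5/3$, the $H^3$ regularity used in \cite{HMZ} no longer prevents
a vacuum at the center.

Throughout, $r=|x|$, $\rho=\rho(r,t)$, $\bu=u(r,t)x/r$ and $m=N-1$. With
$D_t=\partial_t+u\partial_r$, the system \eqref{NS} becomes
\begin{equation}\label{rad}
\begin{cases}
D_t\rho+\rho\left(u_r+\frac mru\right)=0,\\[2pt]
\rho D_tu+(\rho^\gamma)_r
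=\left(\alpha\rho^\alpha\left(u_r+\frac mru\right)\right)_r
-\frac mr(\rho^\alpha)_ru,
\end{cases}
\end{equation}
with $u(0,t)=u(R,t)=0$.

Section 2 states the results and describes the proofs. Section 3 establishes
global existence and the large-time behavior. Section 4 constructs the solutions
that form a vacuum. The appendix contains a barrier computation and two
classical parabolic estimates.

\section{Main results}

We write $f_\pm=\max\{\pm f,0\}$, $\norm f_p=\norm f_{L^p(\Omega)}$ and
$\bar\rho=|\Omega|^{-1}\int\rho_0\,dx$. Integrals in $dx$ are over $\Omega$ unless
a domain is shown. We set
\[
n=N(\alpha-1)+1,\qquad s_*=\frac{n-1}{n+1}=\frac{N(\alpha-1)}{N(\alpha-1)+2}.
\]

\begin{defi}[Admissible data]
A radial pair $(\rho_0,\bu_0)\in H^3\times(H^3\cap H^1_0)$ is admissible if
$\min\rho_0>0$ and
\[
\rho_0^{-1}\big(\dv(\mu(\rho_0)\mathbb D\bu_0)+\nabla(\lambda(\rho_0)\dv\bu_0)
-\nabla\rho_0^\gamma\big)-\bu_0\cdot\nabla\bu_0\in H^1_0(\Omega).
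\]
\end{defi}

\begin{defi}[Classical solution]
A radial solution of \eqref{NS} is classical on $[0,T]$ if $\rho>0$ on
$\overline\Omega\times[0,T]$ and
\[
\begin{gathered}
\rho\in C([0,T];H^3),\quad \rho_t\in C([0,T];H^2),\quad
\bu\in C([0,T];H^3\cap H^1_0)\cap L^2(0,T;H^4),\\
\bu_t\in L^\infty(0,T;H^1_0)\cap L^2(0,T;H^2),\quad \bu_{tt}\in L^2(0,T;L^2).
\end{gathered}
\]
It is global if this holds for every $T>0$.
\end{defi}

This is the solution class of \cite{HMZ}. The compatibility condition on the data
is necessary for a solution in this class to exist.

\subsection{Global classical solutions away from vacuum $(\alpha>1)$}

\begin{thm}[Global classical solution]\label{T1}
Assume that
\begin{equation}\label{range}
\begin{aligned}
&N=2,\quad \alpha>1,\quad \gamma\ge\alpha,\qquad\text{or}\\
&N=3,\quad \alpha>1,\quad \alpha\le\gamma\le6\alpha-3 .
\end{aligned}
\end{equation}
Let $(\rho_0,\bu_0)$ be admissible. If $N=3$ and $\alpha>5/3$, assume also that
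\begin{equation}\label{center}
\limsup_{r\to0}\,r^{-s_*}\partial_r\rho_0(r)\le0 .
\end{equation}
If
\begin{equation}\label{wall}
\partial_r\rho_0(R)\ge0,
\end{equation}
then \eqref{NS} has a unique global radial classical solution. Without
\eqref{wall}, the maximal existence time $T^*$ can be finite only if
$\liminf_{t\to T^*}\rho(R,t)=0$.
\end{thm}

\begin{thm}[Uniform bounds and large-time behavior]\label{T2}
Assume \eqref{range}. For every global radial classical solution there are
constants $C,c>0$ such that, for all $t\ge0$,
\[
C^{-1}\le\rho(\cdot,t)\le C,\qquad
\norm{\rho(t)-\bar\rho}_\infty+\norm{\nabla\rho(t)}_2+\norm{\bu(t)}_{H^1}
\le Ce^{-ct}.
\]
\end{thm}

\begin{rmk}
Since $s_*<1$, condition \eqref{center} holds whenever $\rho_0$ is $C^2$ near the
origin. Together with \cite{HM}, Theorem \ref{T1} therefore gives global
existence for smooth admissible data satisfying \eqref{wall} whenever
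\[
\alpha>\tfrac{N-1}{N},\qquad \gamma>1,\qquad \gamma\ge\alpha,\qquad
(N-2)\gamma\le N(2\alpha-1).
\]
\end{rmk}

\begin{rmk}
To our knowledge, Theorem \ref{T1} is the first such result for $N=2$ and
$\alpha>1$. For $N=3$, the union of \eqref{HLrange} and \eqref{FHLrange} leaves
out the range $\alpha\le\gamma<2\alpha-1$ for every $\alpha>1$, and the range
$3\alpha-1\le\gamma\le6\alpha-3$ for $1<\alpha\le2$. Both are covered here.
Theorem \ref{T2} appears to be new throughout \eqref{range}.
\end{rmk}

\begin{rmk}
We do not settle the range $1<\gamma<\alpha$, which is also excluded from the
one-dimensional theorem of \cite{BH}. Nor do we treat $N=3$ with
$\gamma>6\alpha-3$, where the energy is supercritical for the scaling of
\eqref{NS}. We make no claim that these two restrictions are necessary.
\end{rmk}

Let us describe the proofs. The first tool is a maximum principle for the
velocity $u$ and the effective velocity $w=u+\rho^{-1}(\rho^\alpha)_r$. Any
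concave nondecreasing function of the Lagrangian label $\xi$, defined in
\eqref{xi}, can serve as a barrier. This replaces the estimate of $u/r$ and $w/r$
in \cite{HL,HL2}, and it applies when $w/r$ is unbounded.

The upper bound for the density needs only $u_+$ and $w_-$, in a Lebesgue space
with exponent above $N$. We reach that exponent by a weighted multiplier whose
transport term gains one power of $u$. Both ideas are used in \cite{FHL}, and
such a gain of moments goes back to Lions--Perthame--Tadmor \cite{LPT}. Here the
weight is bounded and adapted to the maximum of the density, and the pressure is
estimated by the BD dissipation. This removes the condition $\gamma\ge2\alpha-1$
and the dependence on time. As in \cite{HM,FHL}, the endpoint $\gamma=6\alpha-3$
is reached because the total dissipation is finite.

For the lower bound at the center, we compare the particle positions with an
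explicit family of barriers. A comparison principle for the enclosed mass was
used for $\alpha\le1$ in \cite{HM}. Away from the center we use the effective
pressure of Burtea--Haspot \cite{BH}, whose radial version appears in \cite{HL}.

\subsection{Formation of vacuum at the center $(N=3,\ \alpha>5/3)$}

For $N=3$ we have $s_*=\frac{3\alpha-3}{3\alpha-1}$, so $s_*>\frac12$ exactly when
$\alpha>\frac53$. The next theorem shows that the number $5/3$ and the exponent
$s_*$ in Theorem \ref{T1} are both sharp.

\begin{thm}[Vacuum in finite time]\label{T3}
Let $N=3$, $\alpha>5/3$, $\alpha\le\gamma\le6\alpha-3$ and $\frac12<s<s_*$. There
are admissible data with $\bu_0\in C_c^\infty(\Omega)$, with $\rho_0$ constant
near $\partial\Omega$, and with $\partial_r\rho_0=O(r^s)$ as $r\to0$, such that
\[
T^*<\infty,\qquad \sup_{t<T^*}\norm{\rho(t)}_\infty<\infty,\qquad
\liminf_{t\to T^*}\rho(0,t)=0 .
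\]
\end{thm}

\begin{rmk}
Thus, in the range \eqref{range}, all admissible data satisfying \eqref{wall} are
global if and only if $N=2$ or $\alpha\le5/3$. The results of \cite{HL} are
formulated for $H^3$ data, but their proof takes $w/r$ to be continuous at the
origin, as it is for smooth data. Theorem \ref{T3} shows that some assumption of
this kind is needed when $\alpha>5/3$. In \cite{FHL} the data are assumed smooth
near the origin.
\end{rmk}

The proof of Theorem \ref{T3} uses the same family of barriers, now as
subsolutions that degenerate in finite time.

\section{Global classical solutions away from vacuum $(\alpha>1)$}

In this section \eqref{range} holds and the data are admissible. Conditions
\eqref{center} and \eqref{wall} are used only where they are mentioned.

\subsection{Local existence of classical solutions}

We use the standard local theory. See \cite[Lemma 3.1]{HMZ}, and
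\cite[Section 3]{HL} for the formulation with the compatibility condition.

\begin{lema}\label{local}
For admissible data, \eqref{NS} has a unique radial classical solution on an
interval $[0,T_0]$. The time $T_0>0$ depends only on $N,R,\alpha,\gamma$, a
positive lower bound for $\rho_0$, and a bound for $\norm{(\rho_0,\bu_0)}_{H^3}$.
\end{lema}

Let $T^*\in(0,\infty]$ be the maximal existence time. The solution is admissible
at each $t<T^*$. Hence
\begin{equation}\label{cont}
T^*<\infty\quad\Longrightarrow\quad
\sup_{t<T^*}\left(\norm{(\rho,\bu)}_{H^3}+\norm{\rho^{-1}}_\infty\right)=\infty .
\end{equation}
By Sobolev embedding, $\rho$ and $\bu$ are continuous in time with values in
$C^1(\overline\Omega)$. Their radial profiles are continuous in time with values
in $C^2([\delta,R])$ for every $\delta>0$. By the equations, $u_t$ and
$\rho_{rt}$ are then continuous for $r>0$. This justifies the pointwise
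computations below, all of which take place at $r>0$.

\subsection{Some useful estimates}

Define
\[
q=\rho^{-1}(\rho^\alpha)_r,\qquad w=u+q,\qquad \nu=\alpha\rho^{\alpha-1},\qquad
k=\frac\gamma\alpha\rho^{\gamma-\alpha},
\]
and put $\bq=qx/r$, $\bw=wx/r$. Note that $(\rho^\gamma)_r=\rho kq$. The
continuity equation gives
$\rho D_tq=-(\alpha\rho^\alpha\dv\bu)_r+\frac mr(\rho^\alpha)_ru$. Therefore
\eqref{rad} implies
\begin{align}
D_tw&=k(u-w),\label{weq}\\
D_tu&=\nu\Big(u_{rr}+\frac mru_r-\frac m{r^2}u\Big)
+q\Big(\alpha u_r+m(\alpha-1)\frac ur-k\Big).\label{ueq}
\end{align}

We label the particles by
\begin{equation}\label{xi}
\xi(r,t)=\Big(N\int_0^r\rho(z,t)z^m\,dz\Big)^{1/N}\in[0,L],\qquad
L=\bar\rho^{1/N}R .
\end{equation}
Then $D_t\xi=0$. In the variables $(\xi,t)$, the operator $D_t$ becomes
$\partial_t$, and the position $r(\xi,t)$ satisfies $r_t=u$. We write
$r_0(\xi)=r(\xi,0)$. With $v=1/\rho$ and $\ell=r/\xi$ we have
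\begin{equation}\label{lag}
v=\ell^mr_\xi,\qquad q=\ell^m(\rho^\alpha)_\xi,\qquad
\rho(0,t)=\lim_{\xi\to0}\ell^{-N}.
\end{equation}
So the identity $u+q=w$ is a parabolic equation for $r$:
\begin{equation}\label{req}
r_t+\cA[r]=w,\qquad\text{where}\quad
\cA[g]=(g/\xi)^m\,\partial_\xi\big(v_g^{-\alpha}\big),\quad v_g=(g/\xi)^mg_\xi .
\end{equation}
Integrating \eqref{weq} along a particle path, and using $|u|=2u_+-r_t$, gives
\begin{equation}\label{TV}
\Big|w-w_0e^{-\int_0^tk\,dt'}\Big|\le\Big(\sup_{[0,t]}k\Big)\int_0^t|u|\,dt',\qquad
\int_0^t|u|\,dt'\le2\int_0^tu_+\,dt'+r_0 .
\end{equation}

Let $\Pi(\rho)=\big(\rho^\gamma-\bar\rho^\gamma
-\gamma\bar\rho^{\gamma-1}(\rho-\bar\rho)\big)/(\gamma-1)$, and set
\[
\begin{aligned}
E(t)&=\int\Big(\tfrac12\rho(u^2+w^2)+2\Pi(\rho)\Big)dx,\\
\cD(t)&=\int\Big(\rho^\alpha|\nabla\bu|^2+(\alpha-1)\rho^\alpha(\dv\bu)^2
+\rho kq^2\Big)dx .
\end{aligned}
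\]
Recall that $|\nabla\bu|^2=u_r^2+mu^2/r^2$.

\begin{prop}\label{Penergy}
We have $E'+\cD=0$. Moreover,
\begin{equation}\label{radial}
\rho(r,t)^{2\alpha-1}\le C(N,\alpha)\Big(\bar\rho^{2\alpha-1}
+E(0)\int_r^{2R}z^{-m}\,dz\Big),
\end{equation}
and there is a constant $C$ independent of $t$ such that
\begin{equation}\label{lowhigh}
\big|\{\rho<\bar\rho/2\}\big|+\int_{\{\rho\ge\bar\rho/2\}}\rho ku^2\,dx\le C\cD(t).
\end{equation}
\end{prop}

\begin{proof}
Multiply the momentum equation by $\bu$ and \eqref{weq} by $\rho w$, integrate,
and add. Since $\frac d{dt}\int\Pi\,dx=\int u(\rho^\gamma)_r\,dx$, we get
$E'+\cD=0$.

By conservation of mass, $\rho\le2\bar\rho$ at some radius in $[R/2,R]$.
Integrate $|\partial_r\rho^{\alpha-1/2}|\le\sqrt\rho\,|q|$ from that radius and
apply the Cauchy--Schwarz inequality. This gives \eqref{radial}.

Conservation of mass and the bound on $\norm\rho_\gamma$ show that the measure of
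$\{\rho\ge3\bar\rho/4\}$ is bounded below. Let $a=(\gamma+\alpha-1)/2$. The
function $\big((3\bar\rho/4)^a-\rho^a\big)_+$ vanishes on that set, and
$|\nabla\rho^a|^2$ is a constant multiple of $\rho kq^2$. Poincar\'e's inequality
thus bounds the first term of \eqref{lowhigh}. On $\{\rho\ge\bar\rho/2\}$ we have
$r^2\rho^{\gamma+1-2\alpha}\le C$ by \eqref{radial}; for $N=3$ this uses
$\gamma+1-2\alpha\le2(2\alpha-1)$. Hence $\rho ku^2\le C\rho^\alpha u^2/r^2$ on
this set, which bounds the second term.
\end{proof}

The next proposition controls the outward motion.

\begin{prop}\label{Pmax}
Let $\omega\ge0$ be a continuous, concave, nondecreasing function on $[0,L]$. Let
$0\le t_0<T<T^*$ and $Q=[0,L]\times[t_0,T]$. Assume that $u,w\le\omega(\xi)$ at
time $t_0$.
\begin{enumerate}
\item[(i)] If $kr\le m(\alpha-1)\omega$ on $Q$, then $u,w\le\omega$ on $Q$.
\item[(ii)] If $k\le m(\alpha-1)\kappa$ on $Q$ for a constant $\kappa$, and
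$\kappa r\le\omega$ at time $t_0$, then
$\max\{u,w,\kappa r\}\le e^{\kappa(t-t_0)}\omega$ on $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $\omega$ is an infimum of affine functions $a+b\xi$ with $a>0$ and
$b\ge0$. We may therefore assume $\omega=a+b\xi$.

(i) Fix $\delta>0$. Suppose that $\max\{u,w\}$ reaches
$\omega_\delta=\omega+\delta(1+t)$ for a first time at some point. That point is
not the center, where $u=w=0$. If $w=\omega_\delta$ there, then
$\delta\le D_tw=k(u-w)\le0$, which is impossible. So $u=\omega_\delta$ at a point
with $0<r<R$, and at this point
\[
D_tu\ge\delta,\quad q\le0,\quad u\ge b\xi,\quad u_r=b\xi_r\ge0,\quad
u_{rr}\le b\xi_{rr}.
\]
Differentiate $\xi_r=\rho(r/\xi)^m$ and use $\nu\rho_r/\rho=q$. We obtain
\[
\nu\Big(\xi_{rr}+\frac mr\xi_r-\frac m{r^2}\xi\Big)
=q\xi_r-\frac{m\nu\xi}{r^2}\Big(\frac{r\xi_r}{\xi}-1\Big)^2\le q\xi_r .
\]
Hence \eqref{ueq} gives
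\[
D_tu\le q\Big((\alpha+1)b\xi_r+m(\alpha-1)\frac{\omega_\delta}r-k\Big)\le0,
\]
a contradiction. Now let $\delta\to0$.

(ii) Let $A(t)$ be the larger of $1$ and the maximum of $\kappa r/\omega$ on
$[0,L]\times[t_0,t]$. Part (i), applied on $[t_0,t]$ with the barrier
$A(t)\omega$, gives $u,w\le A(t)\omega$. Since $r_t=u$, it follows that
$A(t)\le1+\kappa\int_{t_0}^tA\,dt'$. Gronwall's inequality finishes the proof.
\end{proof}

We shall also compare $r$ with barriers for \eqref{req}.

\begin{prop}\label{Pcomp}
Let $0<\xi_1\le L$ and $0\le t_0<T<T^*$. Let $g$ be continuous on
$[0,\xi_1]\times[t_0,T]$ with $g(0,t)=0$. Assume that for $\xi>0$ the function
$g$ is smooth, $g_\xi>0$, $\cA[g]\ge0$, and $|g_t|\le C_gg$ for a constant $C_g$.
If $g_t+\cA[g]\ge w$, and if $r\le g$ at $t=t_0$ and at $\xi=\xi_1$, then
$r\le g$ on the whole rectangle. The same statement holds with these last four
inequalities reversed.
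\end{prop}

\begin{proof}
Take $\beta>NC_g$, and suppose that $e^{-\beta t}(r^N-g^N)$ has a positive
maximum. It is attained at a point with $0<\xi<\xi_1$ and $t>t_0$. Since
$\partial_\xi(r^N-g^N)=N\xi^m(v-v_g)$, we have $v=v_g$ and
$\partial_\xi v\le\partial_\xi v_g$ there. Thus
$\cA[r]\ge(r/g)^m\cA[g]\ge\cA[g]$, and \eqref{req} gives $r_t\le g_t$.
Consequently
\[
\beta(r^N-g^N)\le\partial_t(r^N-g^N)\le N(r^m-g^m)g_t\le NC_g(r^N-g^N),
\]
a contradiction.

In the reversed case, consider a positive maximum of $e^{-\beta t}(g^N-r^N)$.
There $\cA[r]\le(r/g)^m\cA[g]\le\cA[g]$, so $r_t\ge g_t$. We conclude in the same
way from $\partial_t(g^N-r^N)\le N(g^m-r^m)g_t\le NC_g(g^N-r^N)$.
\end{proof}

\subsection{Uniform upper bound of the density}

\begin{prop}\label{Pupper}
There are $p\in(3,4)$ and a constant $C$ such that, for all $0\le t<T^*$,
\begin{equation}\label{upper}
\rho\le C,\qquad u\le C,\qquad w\le C,\qquad \int\rho\big(|w|^p+q_-^p\big)dx\le C,
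\end{equation}
and
\begin{equation}\label{upper2}
\int_0^{T^*}\!\!\int\rho\big(|u|^p+k|w|^p\big)dx\,dt\le C .
\end{equation}
This holds whether $T^*$ is finite or infinite.
\end{prop}

\begin{proof}
Fix $0\le t_0<T<T^*$. In this proof $C$ and $c$ are independent of $t_0$ and $T$,
while $C_0$ may depend on $t_0$ but not on $T$. Put
\[
\Lambda=\max\Big\{1,\max_{\overline\Omega\times[t_0,T]}\rho\Big\},\qquad
\Theta=\begin{cases}1,&N=2,\\ \Lambda^{3\alpha-2},&N=3,\end{cases}\qquad
\cD_0=\int_{t_0}^{T^*}\cD\,dt .
\]

\emph{Step 1: a weight.} We construct a concave increasing function $\psi(r)$
with $\psi(0)=0$ such that, for $t\in[t_0,T]$,
\begin{equation}\label{psi}
0\le r\psi'\le\psi\le1,\qquad \psi'\ge c\,(1+k/\Theta).
\end{equation}
If $N=2$, then $k\le Cr^{-1/2}$ by \eqref{radial}, and we take $\psi=\sqrt{r/R}$.
If $N=3$, let $b=\Lambda^{1-2\alpha}$ and $\beta=\frac{5\alpha-3}{2\alpha-1}>1$.
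By \eqref{radial} and the definition of $\Lambda$ we have
$\max\{1,\rho\}^{2\alpha-1}\le C/(r+b)$. Since $0\le\gamma-\alpha\le5\alpha-3$, it
follows that $k\le C(r+b)^{-\beta}$. As $b^{1-\beta}=\Theta$, we may take
\[
\psi=\frac12\Big(\frac rR+1-\Big(1+\frac rb\Big)^{1-\beta}\Big).
\]
In both cases \eqref{psi} implies $kr\le C\Theta$. Proposition \ref{Pmax}(i),
with a constant barrier, then gives
\begin{equation}\label{out}
u,w\le C_0+C\Theta\qquad\text{on }[t_0,T].
\end{equation}

\emph{Step 2: moments of $u$.} For $0<\varepsilon<\frac12$ let $p=3+\varepsilon$
and
\[
G=\frac{|u|^{1+\varepsilon}(|u|-\varepsilon\psi u)}{2+\varepsilon},\qquad
\varphi=\frac{\partial G}{\partial u}=|u|^\varepsilon(u-\varepsilon\psi|u|),\qquad
\boldsymbol\varphi=\varphi\,\frac xr .
\]
Then $G$ is comparable to $|u|^{2+\varepsilon}$, and
\[
D_tG=\varphi D_tu-\frac{\varepsilon}{2+\varepsilon}\psi'|u|^p .
\]
By \eqref{psi},
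$\big|\nabla\boldsymbol\varphi-|u|^\varepsilon\nabla\bu\big|
\le C\varepsilon|u|^\varepsilon|\nabla\bu|$ with an absolute constant $C$. We can
therefore fix $\varepsilon$, depending only on $\alpha$, so that
\[
\nabla\bu:\nabla\boldsymbol\varphi+(\alpha-1)\dv\bu\,\dv\boldsymbol\varphi\ge0 .
\]
Testing the momentum equation with $\boldsymbol\varphi$ now yields
\begin{equation}\label{G1}
\begin{aligned}
\frac d{dt}\int\rho G\,dx+c\int\rho\Big(1+\frac k\Theta\Big)|u|^pdx
&\le2\int\rho k|q||u|^{1+\varepsilon}dx\\
&\le\Theta^\varepsilon\cD+\Theta^{-\varepsilon}\int\rho k|u|^{2+2\varepsilon}dx .
\end{aligned}
\end{equation}
Let $\delta>0$. Since $2<2+2\varepsilon<p$, Young's inequality gives
\[
\Theta^{-\varepsilon}\rho k|u|^{2+2\varepsilon}\le
\begin{cases}
\delta\,\Theta^{-1}\rho k|u|^p+C_\delta\Theta^\varepsilon\rho ku^2,
&\rho\ge\bar\rho/2,\\
\delta\rho|u|^p+C_\delta,&\rho<\bar\rho/2 .
\end{cases}
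\]
In the second case we used $\Theta\ge1$, and the boundedness of $k$ at low
density, which comes from $\gamma\ge\alpha$. Choose $\delta$ small and use
\eqref{lowhigh}. Then \eqref{G1} integrates to
\begin{equation}\label{G2}
\sup_{[t_0,T]}\int\rho|u|^{2+\varepsilon}dx
+\int_{t_0}^T\!\!\int\rho\Big(1+\frac k\Theta\Big)|u|^pdx\,dt
\le C_0+C\cD_0\Theta^\varepsilon .
\end{equation}

\emph{Step 3: moments of $w$ and $q_-$.} By \eqref{weq} and convexity,
$D_t|w|^p\le k(|u|^p-|w|^p)$. Also $q_-\le u_++|w|$, and
$u_+^p\le(C_0+C\Theta)|u|^{2+\varepsilon}$ by \eqref{out}. Hence \eqref{G2} gives
\begin{equation}\label{G3}
\sup_{[t_0,T]}\int\rho\big(|w|^p+q_-^p\big)dx
+\int_{t_0}^T\!\!\int\rho k|w|^pdx\,dt\le C_0\Theta+C\cD_0\Theta^{1+\varepsilon}.
\end{equation}

\emph{Step 4: the density.} Let $\sigma=\alpha-1+1/p$. Then
$\partial_r\rho^\sigma=(\sigma/\alpha)\rho^{1/p}q$. Since $p>N$, H\"older's
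inequality gives, for $0\le r<r'\le R$,
\begin{equation}\label{morrey}
\rho(r,t)^\sigma-\rho(r',t)^\sigma
\le C\,(r')^{1-N/p}\Big(\int\rho q_-^p\,dx\Big)^{1/p}.
\end{equation}
If $N=2$, then $\Theta=1$. Taking $r'=R$ and using \eqref{radial} and \eqref{G3}
bounds $\Lambda$ independently of $T$.

Let $N=3$. By \eqref{radial} there is a constant $C_1$ such that
$\rho\le\Lambda/2$ at all radii greater than or equal to
$r'=C_1\Lambda^{1-2\alpha}$. We may assume $\Lambda>1$ and $r'\le R$, since
otherwise $\Lambda\le C$. Apply \eqref{morrey} at a point where $\rho=\Lambda$ and
raise the result to the power $p$. Because
\[
\sigma p+(2\alpha-1)(p-3)=(3\alpha-2)(1+\varepsilon),
\]
we obtain from \eqref{G3} that
\[
\Theta^{1+\varepsilon}\le C_0\Theta+C\cD_0\Theta^{1+\varepsilon}.
\]
The function $\cD$ is integrable on $[0,T^*)$, so we can fix $t_0$ with
$C\cD_0\le\frac12$. Then $\Theta^\varepsilon\le2C_0$ for every $T<T^*$.

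In both dimensions, \eqref{upper} and \eqref{upper2} now follow on $[t_0,T^*)$
from \eqref{out}, \eqref{G2} and \eqref{G3}. They hold on $[0,t_0]$ because the
solution is classical there.
\end{proof}

By \eqref{upper}, $k$ is bounded. So \eqref{TV} shows that, for every finite
$T\le T^*$,
\begin{equation}\label{wbound}
|w(\xi,t)|+\int_0^t|u(\xi,t')|\,dt'\le C(T),\qquad 0\le\xi\le L,\quad 0\le t<T .
\end{equation}

\subsection{Positive lower bound of the density}

In this subsection $T\le T^*$ is finite, and constants may depend on $T$. We use
the barriers
\begin{equation}\label{g}
g_{s,B,\eta}(\xi)=B\xi\,(\xi^{1+s}+\eta)^{-1/n},\qquad B,\eta>0,\quad 0\le s<n-1 .
\end{equation}
By Lemma \ref{Lbar}, they are increasing and satisfy
\begin{equation}\label{Ag}
c_1B^{-n}\xi^s\le\cA[g_{s,B,\eta}]\le c_2B^{-n}\xi^s,
\end{equation}
where $c_1,c_2>0$ depend only on $N,\alpha,s$. The exponent $s_*$ is the solution
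of
\begin{equation}\label{sstar}
1-\frac{1+s_*}n=s_* .
\end{equation}
Thus $g_{s_*,1,\eta}(\xi)\to\xi^{s_*}$ as $\eta\to0$, for each $\xi>0$.

\begin{prop}\label{Pcenter}
If \eqref{center} holds, then $\inf_{t<T}\rho(0,t)>0$.
\end{prop}

\begin{proof}
Choose $\kappa\ge1$ with $k\le m(\alpha-1)\kappa$. Initially $r_0$ is comparable
to $\xi$, $|u_0|\le C\xi$, and $w_0=u_0+\alpha\rho_0^{\alpha-2}\partial_r\rho_0$.
By \eqref{center}, for every $\delta>0$ there is $C_\delta$ such that
\[
\max\{u_0,w_0,\kappa r_0\}\le\delta\xi^{s_*}+C_\delta\xi .
\]
The right-hand side is concave and increasing. Proposition \ref{Pmax}(ii) gives
\[
\max\{w,r\}\le e^{\kappa T}(\delta\xi^{s_*}+C_\delta\xi)\qquad\text{for }t<T .
\]
Choose first $\delta$ and then $\xi_1$ small. Then
\[
\max\{w,r\}\le\min\{c_1,\tfrac12\}\,\xi^{s_*}\qquad\text{on }[0,\xi_1]\times[0,T).
\]
Let $g=g_{s_*,1,\eta}$. By \eqref{Ag}, $\cA[g]\ge w$ on this rectangle. We have
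$g/\xi\ge(\xi_1^{1+s_*}+\eta)^{-1/n}$, so after decreasing $\xi_1$ we get
$r_0\le g$ on $[0,\xi_1]$ for all small $\eta$. By \eqref{sstar}, for small $\eta$
we also have $g(\xi_1)\ge\frac12\xi_1^{s_*}\ge r(\xi_1,t)$. Proposition
\ref{Pcomp} yields $r\le g\le\eta^{-1/n}\xi$. By \eqref{lag},
$\rho(0,t)\ge\eta^{N/n}$.
\end{proof}

\begin{prop}\label{Plower}
Assume that $\inf_{t<T}\rho(0,t)>0$. Assume also that either \eqref{wall} holds or
$\inf_{t<T}\rho(R,t)>0$. Then $\inf_{\Omega\times[0,T)}\rho>0$.
\end{prop}

\begin{proof}
By \eqref{morrey} with $r=0$ and by \eqref{upper}, the density is bounded below
on a fixed ball $B_{r_1}$. This ball contains all particles with $\xi\le\xi_2$,
for some $\xi_2>0$ independent of $t$. It remains to bound $v=1/\rho$ on
$[\xi_2,L]\times[0,T)$. On this set $r$ and $\ell$ lie between two positive
constants, because $\rho\le C$ and $r\le R$. Let $V(t)$ be the maximum of $v$ on
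$[\xi_2,L]\times[0,t]$.

The continuity equation reads
\begin{equation}\label{veq}
v_t=\ell^mu_\xi+mv\frac ur .
\end{equation}
Since $\gamma\ge\alpha$, we have $k_\xi q=\ell^mk_\xi(\rho^\alpha)_\xi\ge0$.
Differentiating \eqref{weq} in $\xi$ therefore gives
\[
w_{\xi t}+kw_\xi=ku_\xi-k_\xi q\le k\ell^{-m}\Big(v_t-mv\frac ur\Big).
\]
Let $v_*=1/\sup\rho$, and define
\[
H(v)=\frac\gamma\alpha\int_{v_*}^vz^{\alpha-\gamma}dz,\qquad Y=w_\xi-\ell^{-m}H(v).
\]
Then $H'(v)=k$ and $0\le H(v)\le Cv$. Using $\ell_t=\ell u/r$ and $Y\le w_\xi$, we
find
\[
Y_t+kY\le m\ell^{-m}\big(H(v)-kv\big)\frac ur\le Cv|u| .
\]
Integrate along each particle path and use \eqref{wbound}. This gives
$Y\le C(1+V(t))$, and hence
\begin{equation}\label{wxi}
w_\xi\le C(1+V(t)).
\end{equation}

Suppose that $v(\cdot,t)$ attains its maximum over $[\xi_2,L]$ at an interior
point. There $(\rho^\alpha)_\xi=0$ and $(\rho^\alpha)_{\xi\xi}\ge0$. So
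$q_\xi\ge0$, that is, $u_\xi\le w_\xi$. From \eqref{veq}, \eqref{wxi} and
$u\le C$ we obtain, at this point,
\begin{equation}\label{vt}
v_t\le C_2(1+V(t)).
\end{equation}
If \eqref{wall} holds, then \eqref{vt} is also valid at a maximum at $\xi=L$.
Indeed, $u(R,t)=0$ and \eqref{weq} give
$q(R,t)=w_0(R)e^{-\int_0^tk\,dt'}\ge0$, so $v_\xi(L,t)\le0$. At a maximum this
forces $v_\xi(L,t)=0$ and $v_{\xi\xi}(L,t)\le0$, and the same argument applies.

Take $C_3\ge1$ larger than $V(0)$ and $\sup_{t<T}v(\xi_2,t)$. Under the second
alternative of the hypothesis, take it also larger than $\sup_{t<T}v(L,t)$. If
$v$ reached $C_3e^{3C_2t}$ for a first time at some point, then \eqref{vt} would
hold there with $V(t)=v\ge1$. We would get $3C_2v\le v_t\le2C_2v$, which is
impossible. Hence $v\le C_3e^{3C_2T}$.
\end{proof}

\subsection{Higher-order estimates}

For radial fields, \eqref{weq} and \eqref{ueq} can be written as
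\begin{equation}\label{vec}
\bw_t+\bu\cdot\nabla\bw=-k\bq,\qquad \bu_t-\nu\Delta\bu=\bF,
\end{equation}
where
\[
\bF=(\bq-\bu)\cdot\nabla\bu+(\alpha-1)\bq\dv\bu-k\bq,\qquad
\bq=\frac\nu\rho\nabla\rho=\bw-\bu .
\]

\begin{prop}\label{PH1}
Let $T\le T^*$, where $T=\infty$ is allowed, and assume that
$\inf_{\Omega\times[0,T)}\rho>0$. Then there is a constant $C$ such that, for all
$t<T$,
\begin{equation}\label{H1}
\norm\bu_p+\norm{\nabla\rho}_p+\norm{\nabla\bu}_2\le C,\qquad
\frac d{dt}\norm{\nabla\bu}_2^2\le C\cD .
\end{equation}
\end{prop}

\begin{proof}
The density solves $\rho_t-\dv(\nu\nabla\rho)=-\dv(\rho\bw)$. Here $\nu$ lies
between two positive constants, and $\rho\bw$ is bounded in $L^p$ with $p>N$.
Apply Lemma \ref{Lpar}(i) on time intervals of bounded length, and use the
classical regularity near $t=0$. We get
\begin{equation}\label{osc}
\lim_{r\to0}\ \sup_{t<T}|\rho(r,t)-\rho(0,t)|=0 .
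\end{equation}
Test the momentum equation with $|u|^{p-2}\bu$. The result is
\begin{multline*}
\frac1p\frac d{dt}\int\rho|u|^pdx
+\alpha\int\rho^\alpha|u|^{p-2}\Big((p-1)u_r^2+m\frac{u^2}{r^2}\Big)dx\\
=-m(\alpha-1)\int\rho^\alpha J\,dx-\int\rho kq|u|^{p-2}u\,dx,
\end{multline*}
where
\[
J=|u|^{p-2}\Big(p\,u_r\frac ur+(m-1)\frac{u^2}{r^2}\Big)
=r^{-m}\big(r^{m-1}|u|^p\big)_r .
\]
Since $\int J\,dx=0$, we may replace $\rho^\alpha$ by
$\rho^\alpha-\rho(0,t)^\alpha$ in the term containing $J$. By \eqref{osc}, the
part of this term coming from a small fixed ball is absorbed on the left. Outside
that ball, $|J|\le\delta|u|^{p-2}u_r^2+C_\delta|u|^p$ for any $\delta>0$.
Therefore
\[
\frac d{dt}\int\rho|u|^pdx\le C\int\big(|u|^p+|w|^p\big)dx .
\]
The right-hand side is integrable on $[0,T)$ by \eqref{upper2}. Hence
$\norm\bu_p$, $\norm\bq_p$ and $\norm{\nabla\rho}_p$ are bounded.

As $2p/(p-2)<6$, interpolation and the elliptic estimate give, for any
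$\delta>0$,
\[
\norm\bF_2\le C\norm{\nabla\bu}_{2p/(p-2)}+C\norm\bq_2
\le\delta\norm{\Delta\bu}_2+C_\delta\cD^{1/2}.
\]
Multiplying the second equation of \eqref{vec} by $-\Delta\bu$ yields
$\frac d{dt}\norm{\nabla\bu}_2^2\le C\cD$. Since $\cD$ is integrable,
\eqref{H1} follows.
\end{proof}

\begin{prop}\label{PH3}
If in addition $T<\infty$, then $\sup_{t<T}\norm{(\rho,\bu)}_{H^3}<\infty$.
\end{prop}

\begin{proof}
We write $L^aX$ for $L^a(0,T;X)$. The estimates are made on $(0,T')$ with
$T'<T$, and their constants do not depend on $T'$.

By \eqref{H1} and \eqref{wbound}, $\bu$, $\bq$ and $\nabla\rho$ are bounded in
$L^\infty L^6$, and $\rho_t$ is bounded in $L^\infty L^2$. Hence $\nu$ is H\"older
continuous in $(x,t)$, uniformly up to time $T$. Moreover, for any $\delta>0$,
\[
\norm\bF_4\le C\norm{\nabla\bu}_{12}+C\le\delta\norm\bu_{W^{2,4}}+C_\delta .
\]
Lemma \ref{Lpar}(ii) gives $\bu\in L^4W^{2,4}$ and $\bu_t\in L^4L^4$. In
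particular $\bu$ is bounded and $\nabla\bu\in L^4L^\infty$. So $\bq$ and
$\nabla\rho$ are bounded as well.

It follows that $|\nabla(k\bq)|\le C(1+|\nabla\bq|)$ and
$|\nabla^2(k\bq)|\le C(1+|\nabla\bq|+|\nabla^2\bq|)$. The usual estimates for the
transport equation in \eqref{vec} give first
\[
\frac d{dt}\norm{\nabla\bw}_4\le C(1+\norm\bu_{W^{2,4}})(1+\norm{\nabla\bw}_4),
\]
and then, once $\norm{\nabla\bw}_4$ is known to be bounded,
\[
\frac d{dt}\norm{\nabla^2\bw}_2\le C(1+\norm\bu_{W^{2,4}})(1+\norm{\nabla^2\bw}_2).
\]
Thus $\bw\in L^\infty H^2$.

Let $\bz=\bu_t$. It vanishes on $\partial\Omega$ and solves
$\bz_t-\nu\Delta\bz=\nu_t\Delta\bu+\bF_t$. Since $|\rho_t|\le C(1+|\nabla\bu|)$ and
$|\bw_t|\le C(1+|\nabla\bw|)$, we have
\[
|\nu_t\Delta\bu+\bF_t|
\le C(1+|\nabla\bu|)\big(1+|\bz|+|\nabla\bw|+|\Delta\bu|\big)+C|\nabla\bz| .
\]
The product on the right lies in $L^2L^2$, because its factors lie in
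$L^4L^\infty$ and $L^4L^2$. Multiply the equation for $\bz$ by $-\Delta\bz$ and
apply Gronwall's inequality. As $\bz(0)\in H^1_0$, we get $\bz\in L^\infty H^1$.

Finally, $\nu\Delta\bu=\bz-\bF$ and $\bF\in L^\infty L^2$, so
$\bu\in L^\infty H^2$. Then
\[
|\nabla\bF|\le C(1+|\nabla\bu|+|\nabla\bw|)^2+C|\nabla^2\bu|
\]
is bounded in $L^\infty L^2$, and hence $\bu\in L^\infty H^3$. Since
$\nabla\rho^{\alpha-1}=\frac{\alpha-1}\alpha(\bw-\bu)\in L^\infty H^2$, we also
have $\rho\in L^\infty H^3$.
\end{proof}

\subsection{The proof of Theorem \ref{T1}}

We first check that \eqref{center} holds automatically when it is not assumed.
The field $\nabla\rho_0$ belongs to $H^2$ and vanishes at the origin. If $N=2$,
it is H\"older continuous with every exponent below $1$, and \eqref{center}
follows from $s_*<1$. If $N=3$, Morrey's inequality gives
\[
|\partial_r\rho_0(r)|\le Cr^{1/2}\norm{\nabla^2\rho_0}_{L^6(B_{2r})}=o(r^{1/2}).
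\]
This implies \eqref{center} when $s_*\le\frac12$, that is, when
$\alpha\le\frac53$.

Suppose that $T^*<\infty$, and that either \eqref{wall} holds or
$\liminf_{t\to T^*}\rho(R,t)>0$. By Propositions \ref{Pcenter} and \ref{Plower},
the density is bounded below on $\Omega\times[0,T^*)$. Proposition \ref{PH3} then
contradicts \eqref{cont}. Uniqueness follows from Lemma \ref{local}.\qed

\subsection{The proof of Theorem \ref{T2}}

Let $T^*=\infty$. The upper bound for $\rho$ is contained in \eqref{upper}. By
Poincar\'e's inequality,
\begin{equation}\label{ED}
E\le C(a)\,\cD\qquad\text{at every time at which }\min\rho\ge a>0 .
\end{equation}

\emph{Step 1: $E(t)\to0$.} By \eqref{upper2} there are times $t_j\to\infty$ at
which $\cD+\int\rho|u|^pdx\to0$. At these times $\int\rho|q|^pdx$ is bounded, by
\eqref{upper}. So $\rho(t_j)^\sigma$ is bounded in $W^{1,p}$, and $\rho(t_j)$ is
precompact in $C(\overline\Omega)$. Every limit is constant, because
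$\nabla\rho(t_j)^{(\gamma+\alpha-1)/2}\to0$ in $L^2$. By conservation of mass,
$\rho(t_j)\to\bar\rho$ uniformly. Now \eqref{ED} gives $E(t_j)\to0$. Since $E$ is
nonincreasing, $E(t)\to0$ as $t\to\infty$.

It follows that $\rho\to\bar\rho$ in $L^1$ and $\nabla\rho^{\alpha-1/2}\to0$ in
$L^2$. Therefore
\begin{equation}\label{conv}
\rho\to\bar\rho\ \text{ uniformly on }\{r\ge\delta\}\text{ for each }\delta>0,
\qquad r(\xi,t)\to\bar\rho^{-1/N}\xi\ \text{ for each }\xi .
\end{equation}

\emph{Step 2: a uniform lower bound.} We use \eqref{g} with $s=0$. By
\eqref{upper} we can fix $B$ so that $c_1B^{-n}\ge w$ for all time. Next fix
$\eta\in(0,L)$ so small that $B(2\eta)^{-1/n}\ge2\bar\rho^{-1/N}$. Then
$g=g_{0,B,\eta}$ satisfies $\cA[g]\ge w$, and $g\ge2\bar\rho^{-1/N}\xi$ on
$[0,\eta]$.

For large $j$ we have $\rho(t_j)\ge\bar\rho/2$, so $r(\cdot,t_j)\le g$ on
$[0,\eta]$. By \eqref{conv}, for large $j$ we also have $r(\eta,t)\le g(\eta)$ for
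all $t\ge t_j$. Proposition \ref{Pcomp} gives
\[
\rho(0,t)\ge B^{-N}\eta^{N/n}\qquad\text{for all }t\ge t_j .
\]
By \eqref{morrey} and \eqref{upper}, the density is then bounded below on a fixed
ball around the origin for $t\ge t_j$. By \eqref{conv}, it is bounded below
outside this ball for large $t$. On a compact time interval it is bounded below
because the solution is classical. Hence $\inf_{\Omega\times[0,\infty)}\rho>0$.

\emph{Step 3: decay.} Now \eqref{ED} holds for all $t$ with a fixed constant.
Thus $E(t)\le E(0)e^{-ct}$, and $\norm{\rho-\bar\rho}_{H^1}+\norm\bu_2$ decays
exponentially. Interpolation with the $W^{1,p}$ bound in \eqref{H1} gives the
decay of $\norm{\rho-\bar\rho}_\infty$. Finally, the differential inequality in
\eqref{H1} yields
\[
\norm{\nabla\bu(t+1)}_2^2\le\int_t^{t+1}\big(\norm{\nabla\bu}_2^2+C\cD\big)dt'
\le CE(t).
\]
This proves Theorem \ref{T2}.\qed

\section{Formation of vacuum at the center $(N=3,\ \alpha>5/3)$}

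Let $\alpha,\gamma,s$ be as in Theorem \ref{T3}. Then $m=2$ and $n=3\alpha-2$. Put
$\theta=(1+s)/n$. By \eqref{sstar}, the inequality $s<s_*$ means that
\[
s+\theta<1 .
\]
With $c_2$ as in \eqref{Ag}, define
\[
B_0=(10c_2)^{1/n},\qquad K=(4B_0)^{1/\theta},\qquad
M=\frac{10B_0\theta K^{1-s-\theta}}{1-s-\theta}.
\]
The construction uses a small parameter $\delta>0$. In this section, constants
$C$ are independent of $\delta$.

\subsection{Construction of the initial data}

Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on
$[2,\infty)$. Set
\[
\begin{gathered}
w_0(r)=\frac1\delta\Big(\frac r\delta\Big)^s\chi\Big(\frac r{K\delta}\Big),\qquad
u_0(r)=\Big(1-\chi\Big(\frac{4r}\delta\Big)\Big)w_0(r),\\
\rho_0(r)^{\alpha-1}=1+\frac{\alpha-1}\alpha\int_0^r(w_0-u_0)\,dz .
\end{gathered}
\]
Then $w_0$ is the initial effective velocity. The field $\bu_0$ is smooth, with
compact support in $\Omega\setminus\{0\}$. The density $\rho_0$ is smooth away from
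the origin and constant for $r\ge\delta/2$. Near the origin, $\rho_0^{\alpha-1}-1$
is a multiple of $r^{1+s}$, which belongs to $H^3$ because $s>\frac12$. So the
data are admissible, satisfy \eqref{wall}, and have $\partial_r\rho_0=O(r^s)$.

Since $\rho_0^{\alpha-1}\le1+2^{-1-s}\le2^{\alpha-1}$, we have $1\le\rho_0\le2$.
Hence $\xi/2\le r_0\le\xi$. Writing $X=\xi/\delta$, we obtain
\begin{equation}\label{data}
0\le u_0\le w_0\le\frac{\min\{X,2K\}^s}\delta,\qquad
w_0\ge\frac{X^s}{2\delta}\quad\text{for }X\le K .
\end{equation}
The velocities are $O(\delta^{-1})$ and are supported in a ball of radius
$O(\delta)$. Also $|\rho_0-\bar\rho|\le C\delta^3$ outside $B_\delta$. Therefore
$E(0)\le C\delta$, and \eqref{radial} gives
\begin{equation}\label{outer}
\rho(r,t)\le C\qquad\text{for }r\ge\delta,\quad t<T^* .
\end{equation}

\subsection{The proof of Theorem \ref{T3}}

We claim that $T^*\le\tau:=M\delta^2$ when $\delta$ is small. Suppose instead that
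$T^*>\tau$.

\emph{Step 1: the effective velocity stays large near the center.} Let $[0,t_1]$
be the largest subinterval of $[0,\tau]$ on which $k\le2(\alpha-1)/\delta$. Apply
Proposition \ref{Pmax}(ii) with
\[
\kappa=\frac1\delta,\qquad \omega=\frac{\min\{X,2K\}^s}\delta+X .
\]
As $\kappa\tau=M\delta$ is small, we get $u\le2\omega\le C/\delta$ on $[0,t_1]$.
By \eqref{TV}, $\int_0^t|u|\,dt'\le4\tau\omega+\xi$, and therefore
\[
w\ge\tfrac12w_0-C\big(\min\{X,2K\}^s+X\big).
\]
For small $\delta$, this and \eqref{data} give, on $[0,t_1]$,
\begin{equation}\label{wlow}
w\ge\frac{X^s}{5\delta}\quad\text{for }X\le K,\qquad
w\ge-C_4X\quad\text{for all }X,
\end{equation}
with $C_4$ independent of $\delta$. Consequently
\[
\partial_r\rho^{\alpha-1}=\frac{\alpha-1}\alpha(w-u)\ge-\frac C\delta .
\]
Integrating over $[r,\delta]$ and using \eqref{outer}, we get $\rho\le C$
everywhere. Hence $k\le C<2(\alpha-1)/\delta$ on $[0,t_1]$. It follows that
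$t_1=\tau$.

\emph{Step 2: a rough lower bound for $r$.} Let $g=(\frac12-C_4t/\delta)\xi$. For
small $\delta$ we have $g\ge\xi/4$ on $[0,\tau]$. Moreover $\cA[g]=0$, and
$g_t=-C_4X\le w$ by \eqref{wlow}. Since $g\le r_0$, we have $g\le r$ at $t=0$ and
at $\xi=L$. Proposition \ref{Pcomp} gives
\begin{equation}\label{rlow}
r\ge\xi/4\qquad\text{on }[0,L]\times[0,\tau].
\end{equation}

\emph{Step 3: a subsolution that degenerates.} Let $y(t)$ solve
\[
y'=-\frac{y^{s+\theta}}{10B_0\theta\delta^2},\qquad y(0)=K .
\]
Because $s+\theta<1$, the function $y$ reaches zero in finite time. By the choice
of $M$, this happens exactly at $t=\tau$. For $0\le\xi\le K\delta$ and $t<\tau$,
let
\[
g(\xi,t)=B_0\xi\big(X^{1+s}+y(t)^{1+s}\big)^{-1/n}.
\]
This is \eqref{g} with $B=B_0\delta^\theta$ and $\eta=(\delta y)^{1+s}$. So
\eqref{Ag} gives $0\le\cA[g]\le X^s/(10\delta)$. Next, since
$\frac{1-s}{1+s}-1-\frac1n<0$,
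\[
X^{1-s}\big(X^{1+s}+y^{1+s}\big)^{-1-1/n}
\le\big(X^{1+s}+y^{1+s}\big)^{\frac{1-s}{1+s}-1-\frac1n}\le y^{-2s-\theta}.
\]
Therefore
\[
0\le g_t=B_0\theta\delta X\,y^s|y'|\big(X^{1+s}+y^{1+s}\big)^{-1-1/n}
\le B_0\theta\delta X^s|y'|\,y^{-s-\theta}=\frac{X^s}{10\delta}.
\]
Together with \eqref{wlow}, these bounds show that $g_t+\cA[g]\le w$. At $t=0$ and
at $\xi=K\delta$ we have $g\le B_0K^{-\theta}\xi=\xi/4\le r$, by \eqref{rlow}.
Also $g_t/g$ is bounded for $t$ in any compact subinterval of $[0,\tau)$.
Proposition \ref{Pcomp} gives $r\ge g$, and so by \eqref{lag}
\[
\rho(0,t)\le B_0^{-3}y(t)^{3\theta}\longrightarrow0\qquad\text{as }t\to\tau .
\]
This contradicts $T^*>\tau$ and proves the claim.

Fix such a $\delta$. The density is bounded above on $[0,T^*)$ by Proposition
\ref{Pupper}. If $\liminf_{t\to T^*}\rho(0,t)$ were positive, then Propositions
\ref{Plower} and \ref{PH3} would contradict \eqref{cont}, since \eqref{wall}
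holds. This proves Theorem \ref{T3}.\qed

\section{Appendix}

\begin{lema}\label{Lbar}
The function $g=g_{s,B,\eta}$ in \eqref{g} satisfies $g_\xi>0$ and \eqref{Ag}.
\end{lema}

\begin{proof}
Let $\theta=(1+s)/n\in(0,1)$, $\zeta=\xi^{1+s}/(\xi^{1+s}+\eta)\in[0,1)$ and
$h=g/\xi$. Then $\xi h_\xi=-\theta\zeta h$ and
$\xi\zeta_\xi=(1+s)\zeta(1-\zeta)$. Hence
\[
g_\xi=h(1-\theta\zeta)>0,\qquad v_g=h^N(1-\theta\zeta).
\]
Since $m-N\alpha=-n$, differentiation gives
\[
\cA[g]=\frac{h^{-n}\zeta}\xi\cdot\frac{\alpha\theta}{(1-\theta\zeta)^\alpha}
\Big(N+\frac{(1+s)(1-\zeta)}{1-\theta\zeta}\Big).
\]
The first factor equals $B^{-n}\xi^s$. The rest is a positive continuous function
of $\zeta\in[0,1]$ that depends only on $N,\alpha,s$.
\end{proof}

The following facts are special cases of \cite[Chapter III, Theorem 10.1]{LSU} and
\cite[Chapter IV, Theorem 9.1]{LSU}.

\begin{lema}\label{Lpar}
Let $Q=\Omega\times(0,T)$ with $T<\infty$, and let $a^{-1}\le\nu\le a$ on $Q$.
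\begin{enumerate}
\item[(i)] Let $f$ be a bounded weak solution of
$f_t-\dv(\nu\nabla f)=\dv\mathbf h$ in $Q$, where
$\mathbf h\in L^\infty(0,T;L^p)$ and $p>N$. Then $f$ is H\"older continuous on
every subcylinder at a positive distance from the parabolic boundary. The
H\"older exponent and norm are controlled by $N,p,a,\Omega,T$, that distance,
$\norm f_{L^\infty(Q)}$ and $\norm{\mathbf h}_{L^\infty(0,T;L^p)}$.
\item[(ii)] Let $\nu$ be continuous on $\overline Q$, and let $f\in W^{2,1}_4(Q)$
vanish on $\partial\Omega$. Then
\[
\norm{f_t}_{L^4(Q)}+\norm f_{L^4(0,T;W^{2,4})}
\le C\Big(\norm{f_t-\nu\Delta f}_{L^4(Q)}+\norm{f(0)}_{W^{3/2,4}}\Big),
\]
where $C$ depends on $\Omega$, $a$, an upper bound for $T$, and the modulus of
continuity of $\nu$.
\end{enumerate}
\end{lema}

\end{document}
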